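# Two counting inequalities determine the price of fairness in kidney exchange with chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** McElfresh and Dickerson state two main theorems about the dense random graph model of kidney exchange. The first says that non-directed donors do not increase the known upper bound on the price of fairness. The second says that the price is zero once the proportion β of such donors exceeds 1/8. Their proof follows a long tree of cases. We replace the tree by two counting inequalities and one greedy construction, which give the exact limiting price for every β. This proves the first theorem in a stronger form and reproves the bound 2/33 on which it builds. It also shows that the second theorem is false as stated. The sharp constant is 1/6, and 1/8 is valid under a mild extra hypothesis.

## 1. Model and results

### The model

We use the model of [2, 4, 6]. The blood types O, A, B, AB have frequencies

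$$\mu_O=\omega,\qquad \mu_A=a,\qquad \mu_B=b,\qquad \mu_{AB}=c.$$

A donor of type Y is *blood-compatible* with a patient of type X if Y = O, Y = X, or X = AB. A *pair of type X-Y* has a patient of type X and a donor of type Y.

Draw n pairs with independent blood types. Each patient is independently *highly sensitized* with probability 1−λ. A blood-compatible donor and patient fail the tissue test, independently of all other tests, with probability $\gamma_H\in(0,1)$ if the patient is highly sensitized and $\gamma_L\in(0,1)$ otherwise. The average failure probability is $p=\lambda\gamma_L+(1-\lambda)\gamma_H$.

The pool consists of the pairs whose donor cannot give to their own patient, together with (β+o(1))n *non-directed donors* (NDDs), whose blood types are drawn from μ. This is the scaling of β used in the calculations of [6]. The remark at the end treats scaling by pool size.

There is an arc from v to v′ if the donor of v can give to the patient of v′. A *matching* is a set of disjoint cycles and chains, where a chain is a path starting at an NDD. Its *value* is the number of pairs it covers. Cycles and chains with up to three vertices are allowed. Nothing below changes if longer ones are allowed too.

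Let E be the largest value of a matching. Let F be the largest value among the matchings that cover as many highly sensitized patients as possible. The *price of fairness* is (E−F)/E. As in [6], we study its limit as n → ∞. "With high probability" (whp) means with probability tending to 1.

The standing assumptions are those of [4, 6]:

$$\omega>a>b>c>0,\qquad 0<1-\lambda<p\le \tfrac25,\qquad \omega\le\tfrac32a .$$

The last is a hypothesis of the bound in [4] and is used in [6, Lemma 3]. If λ = 1, nobody is highly sensitized and the price is trivially zero.

### Previous results

Put $h=(1-\lambda)\omega c$. For β = 0, Dickerson, Procaccia and Sandholm [4] bounded the price of fairness by

$$\pi_0=\frac{h}{p(1+\omega c)+2(1-p)ab}\le\frac2{33}.$$

This is the quantity $\mathrm{POF}_0$ of [6], with its denominator simplified using ω+a+b+c = 1. McElfresh and Dickerson [6] name the following as their two main theoretical results.

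* **[6, Theorem 1].** This upper bound still holds when β > 0.
* **[6, Theorem 2].** The price of fairness is zero when β > 1/8.

Their argument runs the allocation of [3], tracks how many pairs of each type remain, and branches on which type runs out first. It takes five propositions and seven lemmas, and the completeness of the list of cases is stated without proof. I know of no other proof. The results are quoted in [7], and recent work such as [1] concerns other notions of fairness.

### What is new

Say that a set has *mass* m if it has (m+o(1))n elements. By the law of large numbers, whp the highly sensitized O-AB pairs have mass h, and the following sets have the masses shown.

| Set | Members | Mass |
|---|---|---|
| U | pairs O-A, O-B, O-AB | $u=\omega(1-\omega)$ |
| W | pairs A-AB, B-AB | $w=c(a+b)$ |
| R | all pairs outside U ∪ W | $r=2ab+p(1-u-w-2ab)$ |
| S | pairs A-O, B-O, AB-O, and NDDs of type O | $s=pu+\beta\omega$ |
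| T | pairs AB-O, AB-A, AB-B, and NDDs not of type AB | $t=(1-c)(pc+\beta)$ |

Define

$$f(z)=r+\min(u,s)+\min(w,\,t-z).$$

**Theorem.** *For every β ≥ 0, we have E/n → f(0) and F/n → f(h) in probability. Hence the price of fairness converges in probability to*

$$\pi(\beta)=\frac{f(0)-f(h)}{f(0)}=\frac{\min\{h,\ \max(0,\,w+h-t)\}}{f(0)}.\tag{1}$$

Section 2 proves this from scratch. Section 3 reads off Theorem 1 of [6] and the corrected form of Theorem 2.

The ingredients have precedents. Bounding an exchange by counting blood types goes back to Roth, Sönmez and Ünver [8]. The shapes of cycles and chains, and the use of random perfect matchings, come from [2, 3, 6]. Formula (1) agrees with the expressions of [6] in the cases treated there. The new point is that a greedy construction stops only when the two counts are essentially tight. We therefore never need to know the order in which types run out, and we need no earlier theorem about efficient matchings.

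## 2. Proof of the theorem

Condition on the blood types and sensitization levels in the pool, and assume that all classes have their expected masses. Only the arcs remain random. Take n large.

### Two counts

**Lemma 1.** *A matching that covers at least k pairs of type O-AB has value at most*

$$|R|+\min(|U|,|S|)+\min(|W|,|T|-k).\tag{2}$$

*Proof.* Suppose it covers x pairs of U and y pairs of W. The covered patients receive from distinct donors, each of whom is an NDD or belongs to a covered pair.

Patients of type O need donors of type O. Cancelling the covered O-O pairs from both sides of this count gives x ≤ |S|.

Patients not of type AB need donors not of type AB. Cancelling the covered pairs in which neither member is AB gives y+k ≤ |T|.

Finally, x ≤ |U|, y ≤ |W|, and the value is at most |R|+x+y. ∎

### One construction

A *plan* is a matching that is only required to respect blood compatibility. Let H be the number of highly sensitized O-AB pairs.

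**Lemma 2.** *For k ∈ {0, H}, whp some matching has value within o(n) of (2). For k = H, it can be chosen to cover every highly sensitized patient.*

*Proof.* We first make a plan without looking at the arcs. Each step uses only vertices that are still unused.

1. For all X and Y, including X = Y, form as many 2-cycles of an X-Y pair with a Y-X pair as possible. The one exception is that we form only k between O-AB and AB-O, which is possible since 1−λ < p. In every type, take the highly sensitized pairs first.
2. While possible, form a chain (NDD of type X) → X-AB, with X ∈ {A, B}.

Call the remaining AB-O pairs and the NDDs of type O *starters*. A starter can be put in front of any path of pairs. An NDD makes the path a chain, and an AB-O pair closes it into a cycle, since its patient accepts every blood type.

3. While possible, form starter → O-X → X-AB, with X ∈ {A, B}.
4. While possible, form starter → (a pair of U), taking the AB-O starters first.

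Step 1 uses all pairs of types A-O, B-O, AB-A and AB-B. For X ∈ {A, B}, it leaves mass $(1-p)c\mu_X$ of type X-AB and the larger mass $(1-p)\omega\mu_X$ of type O-X. So Step 3 stops only when W or the starters are exhausted. We check the three terms of (2).

*The plan covers all but o(n) pairs of R.* Step 1 achieves this for every type in R except AB-O, because A-B and B-A have equal mass. When Step 4 begins, the unused O-AB pairs outnumber the unused AB-O pairs. So all AB-O pairs get used.

*It covers min(|U|,|S|) pairs of U.* Step 4 stops when U or the starters are exhausted. In the latter case, every member of S gives to a pair of U.

*It covers at least min(|W|,|T|−k) − o(n) pairs of W.* If β ≥ (1−p)c, Step 2 leaves only o(n) pairs of W. Otherwise Step 2 uses all NDDs of types A and B. Step 3 then exhausts either W or the starters. In the latter case, every member of T, apart from the k AB-O pairs of Step 1, lies in its own cycle or chain with a pair of W.

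*If k = H, Step 1 covers every highly sensitized patient.* In any type X-Y, the highly sensitized pairs have mass at most $(1-\lambda)\mu_X\mu_Y$. Outside the exception, Step 1 covers mass at least $p\mu_X\mu_Y$ of that type, which is more. In the exception, the H cycles cover the H highly sensitized O-AB pairs. They also cover the highly sensitized AB-O pairs, whose mass is $\gamma_Hh<h$.

*From the plan to a matching.* We use a standard consequence of the theorem of Erdős and Rényi [5]:

> Suppose a bipartite graph has m vertices on each side, and its edges appear independently, each with probability at least a fixed positive constant. Then it has a perfect matching with probability tending to 1 as m → ∞.

Group the cycles and chains of the plan by their sequence of vertex types. There are boundedly many groups. Discard the groups with fewer than √n members. This loses O(√n) pairs and nothing from Step 1, whose nonempty groups have linear size.

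In a remaining group, let $C_1,C_2$ and, if present, $C_3$ be the sets of first, second and third vertices. Match $C_1$ perfectly to $C_2$, joining $v_1$ to $v_2$ if the arc $v_1\to v_2$ exists (and also $v_2\to v_1$, for 2-cycles). If there is a $C_3$, match the resulting couples perfectly to $C_3$, joining $(v_1,v_2)$ to $v_3$ if $v_2\to v_3$ exists (and also $v_3\to v_1$, for 3-cycles).

In each of these bipartite graphs, the edges depend on disjoint sets of at most two arcs that have not been inspected before. So they are independent, and each has probability at least $(1-\max(\gamma_L,\gamma_H))^2$. Thus whp all the perfect matchings exist. They give actual cycles and chains on exactly the vertices of the retained groups. ∎

### Conclusion

Lemmas 1 and 2 with k = 0 give E = f(0)n + o(n) whp. By Lemma 2 with k = H, whp all highly sensitized patients can be covered at once, so a matching attaining F covers at least H pairs of type O-AB. The two lemmas with k = H then give F = f(h)n + o(n) whp.

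Finally, $f(0)-f(h)=\min(w,t)-\min(w,t-h)$, which is the numerator in (1). This proves the theorem. ∎

## 3. The two theorems of McElfresh and Dickerson

**Corollary 1 (Theorem 1 of [6], strengthened).** *The function π is nonincreasing, and for every β ≥ 0,*

$$\pi(\beta)\le\pi(0)=\pi_0<\tfrac2{33}.$$

*Proof.* Only s and t depend on β, and both increase with it. So the numerator of (1) is nonincreasing and the denominator is nondecreasing.

At β = 0 we have s = pu ≤ u and

$$t=pc(\omega+a+b)\le\tfrac25c\left(\tfrac52a+b\right)\le w.$$

Hence the numerator is h, and $f(0)=r+s+t=p(1+\omega c)+2(1-p)ab$. So π(0) = π₀.

For the constant, note that $a=\tfrac34a+\tfrac14a\ge\tfrac12\omega+\tfrac14c$. Thus $1=\omega+a+b+c\ge\tfrac32\omega+\tfrac94c$, and the AM–GM inequality gives $1\ge\tfrac{27}2\omega c$. Also 1−λ < p, 2(1−p) ≥ 3p and 3ab ≥ 2ωc. Therefore

$$\pi_0<\frac{\omega c}{1+\omega c+3ab}\le\frac1{\frac{27}2+1+2}=\frac2{33}.\qquad∎$$

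**Corollary 2 (Theorem 2 of [6], corrected).** *We have π(β) = 0 if and only if*

$$\beta\ \ge\ \beta^*:=c\left(1-p-\frac{\lambda\omega}{1-c}\right).$$

*Moreover $\beta^*<\tfrac23(1-p)c$. In particular:*

1. *The limiting price is zero whenever β ≥ 1/6, and no smaller constant works for all admissible parameters.*
2. *If c ≤ 3/16 or p ≥ 1/4, the limiting price is zero whenever β ≥ 1/8.*

*Proof.* By (1), π(β) = 0 exactly when t ≥ w+h, which rearranges to $\beta\ge\beta^*$. The upper bound on $\beta^*$ follows from λ > 1−p and ω > (1−c)/3. It gives (2) at once, and it gives $\beta^*<1/6$ because c < 1/4.

For sharpness, let all four frequencies tend to 1/4 and let p → 0, so that λ → 1. Then $\beta^*\to\tfrac14\cdot\tfrac23=\tfrac16$. ∎

Blood type AB is much rarer than 3/16 in practice, so the conclusion of [6] holds for realistic frequencies. It does not hold under the stated hypotheses alone.

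**A counterexample to the constant 1/8.** Take

$$(\omega,a,b,c)=(0.27,\,0.26,\,0.24,\,0.23),\qquad \lambda=0.96,\qquad p=0.05,\qquad \beta=0.13,$$

for instance with $\gamma_L=0.02$ and $\gamma_H=0.77$. All the standing assumptions hold strictly, and β > 1/8. But t = 0.108955 is less than w = 0.115. So the numerator of (1) is the full h = 0.002484, and π(β) ≈ 0.0081 > 0.

These parameters lie in none of the five cases of [6]. Proposition 2 there requires $\beta<c\,(a/(a+\omega)-p)\approx0.101$. Propositions 1, 3, 4 and 5 each require $\beta>c(1-p)-pc\omega/a\approx0.207$. The list of cases is therefore incomplete. The proof of Theorem 1 in [6] relies on the same list, so Corollary 1 also closes that gap.

**Remark (scaling by pool size).** The text of [6] defines β as the ratio of NDDs to pairs in the pool, whereas its calculations use the scaling above. The literal ratio is β′ = β/ρ, where ρ = r+u+w < 1 is the mass of the pairs in the pool.

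Corollary 1 holds for every β, so it is unaffected. The counterexample also stands, since β′ > β > 1/8. The exact threshold becomes $\beta^*/\rho$, and the sharp universal constant becomes 8/21. Indeed,

$$\rho\ge u+w+2ab\ge c(3\omega+2a+2b)=c\,(2(1-c)+\omega)\ge\tfrac74c,$$

so $\beta^*/\rho<\tfrac23\cdot\tfrac47=\tfrac8{21}$. In the limit used in Corollary 2, ρ → 7/16 and $\beta^*/\rho\to8/21$.
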